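\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\title[Minimal Lagrangian maps and Lefschetz fibrations]{Minimal Lagrangian
maps and separating fibers of Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From the existence of minimal Lagrangian maps between hyperbolic surfaces
we derive, with a better constant, the Endo--Kotschick bound on the number
of separating singular fibers of a Lefschetz fibration. Stokes's theorem and
the second derivative test take the place of Seiberg--Witten theory and
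pseudo-holomorphic curves. The lower bound for the stable commutator length
of a separating Dehn twist improves accordingly.
\end{abstract}

\maketitle

\section{Introduction}

Mapping class groups of surfaces of genus $h\geq 2$ are known not to be
uniformly perfect. Endo and Kotschick~\cite{EK} deduced this from their
inequality
$$
s\leq 6(3h-1)(g-1)+5n
$$
between the numbers $s$ and $n$ of separating and nonseparating singular
fibers in a relatively minimal Lefschetz fibration of fiber genus $h$ over a
base of genus $g\geq 1$. Here we prove this inequality by two-dimensional
hyperbolic geometry, and lower the coefficient $6(3h-1)$ to $4(4h-1)$.

The proof in~\cite{EK} makes the total space symplectic, applies the theorems
of Taubes~\cite{Taubes} and Liu~\cite{Liu} to represent its canonical class
by a symplectic surface, and compares Kneser's inequality for that surface
with signature estimates of Meyer and Ozbagci. The related arguments
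in~\cite{K,Li,Kor,BK} also depend on Seiberg--Witten theory. Bestvina,
Bromberg and Fujiwara~\cite{BBF} showed without gauge theory that Dehn twists
have positive stable commutator length, but did not obtain the inequality
above.

Our simplification is to dispense with all of this four-dimensional analysis,
and with the symplectic structure. Apart from textbook material we use one
result, the theorem of Labourie~\cite{L} and Schoen~\cite{Sch} on pairs of
hyperbolic metrics on a surface, in its version with parameters. As in
Milnor's inequality for flat bundles~\cite{M}, we cut the base open to a
polygon and estimate a characteristic number by angles of rotation along the
sides. Each side coming from a handle of the base costs at most a quarter
turn. A side surrounding a critical value costs arbitrarily little, because a
shear turns all directions the same way.

\section{The main theorems}

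We first bound the number of separating fibers, and then translate the bound
into a statement about commutators. Our conventions for Lefschetz fibrations
are those of~\cite{GS,EK}. In particular, distinct critical points lie in
distinct fibers, and relative minimality means that no vanishing cycle bounds
a disk in the fiber.

\begin{thm}\label{t:main}
Let $f\colon X\rightarrow B$ be a relatively minimal Lefschetz fibration on a
closed connected oriented smooth $4$-manifold. Suppose that the fiber has
genus $h\geq 2$, that the base has genus $g\geq 1$, and that there are $s$
separating and $n$ nonseparating singular fibers. Then
\begin{equation}\label{eq:K}
2\chi(X)+3\sigma(X)\geq 4(h-1)(g-1)
\end{equation}
and
\begin{equation}\label{eq:main}
s\leq 4(4h-1)(g-1)+5n\leq 6(3h-1)(g-1)+5n \ .
\end{equation}
\end{thm}

The proof needs some notation and one lemma. In an oriented Euclidean plane
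bundle, $J$ denotes rotation by $\pi/2$. If $\nabla$ is a metric connection
and $e$ a local unit section, we write $\nabla e=\theta\otimes Je$. The
curvature form $\Omega=d\theta$ represents $-2\pi c_1$; for the Levi-Civita
connection of a hyperbolic surface it is the area form. If
$\nabla=\nabla^0+\gamma\otimes J$ for a $1$-form $\gamma$, then
\begin{equation}\label{eq:CS}
\Omega=\Omega_0+d\gamma \ ,\qquad
\Omega^2-\Omega_0^2=d\bigl(\gamma\wedge(\Omega+\Omega_0)\bigr) \ .
\end{equation}
Two metrics that agree over the boundary of a compact oriented $4$-manifold
differ by a bundle automorphism which is the identity there. So, by Stokes's
theorem, $\int\Omega^2$ depends only on the metric and the connection over
the boundary.

Fix a closed oriented surface $F$ of genus $h$ with a hyperbolic metric
$\rho=\langle\cdot,\cdot\rangle$, Levi-Civita connection $\nabla^F$ and area
form $\omega$. Call an endomorphism $\phi$ of $TF$ \emph{admissible} if
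$\det\phi=1$ and $\phi$ satisfies the Codazzi equation
$$
\nabla^F_v(\phi v')-\nabla^F_{v'}(\phi v)=\phi[v,v'] \ .
$$
This equation says that $\phi^{-1}\circ\nabla^F\circ\phi$ is torsion-free,
that is, equal to the Levi-Civita connection of
$\rho_\phi=\langle\phi\,\cdot,\phi\,\cdot\rangle$. Both the curvature form
and the area form of $\rho_\phi$ are then $\omega$, so $\rho_\phi$ is
hyperbolic.

\begin{thm}\label{t:LS}
{\rm (Labourie~\cite{L}, Schoen~\cite{Sch})}
For each hyperbolic metric $\rho'$ on $F$ there is a unique diffeomorphism
$m$ isotopic to the identity such that $m^*\rho'=\rho_b$ with $b$ admissible,
self-adjoint and positive definite. If $\rho'$ varies in a smooth family,
then so do $m$ and $b$.
\end{thm}

The map $m$ is called minimal Lagrangian; for this formulation
see~\cite[Section~1]{BMS} or~\cite[Theorem~2.18]{FS}. For the statement about
families, recall that $m=m_2\circ m_1^{-1}$, where $m_1$ and $m_2$ are the
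harmonic diffeomorphisms onto $\rho$ and $\rho'$ from the conformal structure
for which their Hopf differentials are opposite. This conformal structure
varies smoothly, because the double harmonic map of~\cite{SS} is symplectic up
to a factor and hence a local diffeomorphism. The $m_i$ then vary smoothly
by~\cite{EL}.

Consider now a family of hyperbolic surfaces over an interval with parameter
$t$. A metric connection $\nabla$ on its vertical tangent bundle is
\emph{adapted} if it restricts to the Levi-Civita connection on each fiber.
Then $\Omega$ is nondegenerate on the fibers, so $\partial_t$ has a unique
lift $T$ with $\Omega(T,v)=0$ for all vertical $v$. The expression
$$
Q(v)=\langle\nabla_Tv-[T,v],Jv\rangle \ ,
$$
formed with the metric and rotation of the fiber, is tensorial in the
vertical vector field $v$. Let $q(t)$ be the minimum of $Q$ on the unit
tangent bundle of the fiber over $t$. Reversing $t$ changes the sign of $Q$,
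and $\int q\,dt$ is unchanged by increasing reparametrizations.

Our examples all arise as follows. A family $\phi$ of orientation-preserving
automorphisms of $TF$, parametrized by a manifold $Z$, pulls $\rho$ and
$\nabla^F$ back to a metric and a connection on the vertical tangent bundle
of $Z\times F$. We say these are \emph{induced} by $\phi$. They have
$\Omega=\omega$, and so $\Omega^2=0$. If $\phi_t$ is a path of admissible
endomorphisms, then the induced connection is adapted, $T=\partial_t$, and
\begin{equation}\label{eq:Q}
Q(v)=\langle\dot\phi_tv,J\phi_tv\rangle \ ,
\end{equation}
where the right-hand side is formed with $\rho$. Thus for a unit vector $v$
of $\rho_{\phi_t}$, the number $Q(v)$ is the angular velocity of $\phi_tv$.

\begin{lem}\label{l:polygon}
Let $P$ be an oriented polygon, and give the vertical tangent bundle of
$P\times F$ a metric and a metric connection $\nabla$. If over $\partial P$
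the fibers are hyperbolic and $\nabla$ is adapted, then
$$
\int_{P\times F}\Omega^2\geq 8\pi(h-1)\int_{\partial P}q\,dt \ .
$$
\end{lem}
\begin{proof}
Only the boundary data matter, so by uniformization we may assume that all
fibers are hyperbolic. By Theorem~\ref{t:LS} we can change the trivialization
so that the metric is induced by a family $b$ of positive self-adjoint
admissible endomorphisms. Let $\nabla^0$ be the induced connection, with
associated $\Omega_0$, $T_0$ and $Q_0$. Since $\dot bb^{-1}$ is conjugate to
the self-adjoint operator $b^{-1/2}\dot bb^{-1/2}$, it has a real
eigenvector. By~\eqref{eq:Q}, at every point over $\partial P$ there is
therefore a unit vector $v$ with $Q_0(v)=0$.

Over $\partial P$ both connections are adapted, so
$\nabla=\nabla^0+u\,dt\otimes J$ for a function $u$. From~\eqref{eq:CS} and
$\Omega_0^2=0$ we get
$$
\int_{P\times F}\Omega^2=2\int_{\partial P}\Bigl(\int_Fu\,\omega\Bigr)dt \ .
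$$
As $F$ has area $4\pi(h-1)$, it suffices to show that $u\geq q$.

We compute in the metric of the fiber. Since $\Omega=\Omega_0+du\wedge dt$,
we have $T=T_0+\xi$ with $\xi=-J\grad u$. The Levi-Civita connection is
torsion-free, so
$$
\nabla_Tv-[T,v]=\nabla^0_{T_0}v-[T_0,v]+uJv+\nabla^0_v\xi \ ,
$$
and hence
$$
Q(v)=Q_0(v)+u\,|v|^2-\Hess u\,(v,v) \ .
$$
Evaluate this at a point where $u$ is smallest on the fiber, on a unit vector
with $Q_0(v)=0$. The Hessian is nonnegative there, so
$q\leq Q(v)\leq\min u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $L=\ker df$ away from the critical points. Near a critical point
$f=z_1z_2$, and $L$ is spanned over $\C$ by $V=(iz_1,-iz_2)$. We extend $L$
to $X$ by declaring $V$ to be a frame. The splitting $TX\cong L\oplus f^*TB$
off the critical points defines an almost complex structure, which can be
taken standard near those points, with $c_1(X)=c_1(L)+f^*c_1(B)$. Put
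$\kappa=c_1(L)^2[X]$. From $c_1^2(X)=2\chi(X)+3\sigma(X)$ and
$\chi(X)=4(h-1)(g-1)+s+n$ we find
\begin{equation}\label{eq:kappa}
\kappa=2\chi(X)+3\sigma(X)-8(h-1)(g-1)=3\sigma(X)+2(s+n) \ .
\end{equation}
We shall estimate $4\pi^2\kappa=\int_X\Omega^2$ from below.

Decompose $B$ into cells with a single vertex, as follows. Thicken each of
the $2g$ standard loops to a thin bigon containing no critical value, and
surround each critical value by a monogon. The remaining face is a polygon
$P$ with $4g+s+n$ sides. Identify the fiber over the vertex with $(F,\rho)$.
Over every edge we shall prescribe hyperbolic metrics and an adapted
connection. After reparametrizing we may take these to be products near the
vertex, and then extend them to a metric and a metric connection on $L$.
The integral of $\Omega^2$ over the preimage of a face can be computed with
whichever extension is convenient for that face.

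\smallskip
\emph{The bigons.}
Trivialize the fibration over a bigon, so that the metric at the first corner
is $\rho$. The metric at the second corner is the pullback of $\rho$ by the
monodromy. After changing the trivialization by an isotopy, it is $\rho_b$
with $b$ as in Theorem~\ref{t:LS}. The boundary of $P$ runs along one side of
the bigon from the first corner to the second, and along the other side from
the second to the first. Put $(\alpha,\beta)=(1,b)$ on the former side and
$(\alpha,\beta)=(b,1)$ on the latter, and use the data induced by the path
\begin{equation}\label{eq:landslide}
\phi_t=\exp(-tJ)\,(\cos t\;\alpha+\sin t\;J\beta) \ ,\qquad
0\leq t\leq\pi/2 \ ,
\end{equation}
from $\alpha$ to $\beta$. The Codazzi equation is linear and is preserved by
left multiplication by $J$. Moreover $\det\phi_t=1$, since $Jb^{\pm1}$ has
trace $0$ and determinant $1$. So $\phi_t$ is admissible, and~\eqref{eq:Q}
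gives
$$
Q(v)=\langle v,bv\rangle-|\phi_tv|^2 \ .
$$
Thus $q\geq-1$, and each of the two sides has $\int q\,dt\geq-\pi/2$.

The two paths form a loop, along which
$\tr\phi_t=\cos^2t\,\tr\alpha+\sin^2t\,\tr\beta>0$. Hence $(1-r)+r\phi_t$ has
positive determinant for $0\leq r\leq1$, and the loop extends over the bigon
as a family of automorphisms of $TF$. The induced connection has
$\Omega^2=0$, so the bigon contributes nothing to $\int_X\Omega^2$.

\smallskip
\emph{The monogons.}
Let $C$ be a monogon. By relative minimality its vanishing cycle is isotopic
to a simple closed geodesic in $F$, of length $\ell$ say. For small $\eps>0$
this geodesic has a collar $A=\R/\ell\Z\times[-\eps,\eps]$ on which
$$
\rho=(1+y^2)\,dx^2+\frac{dy^2}{1+y^2} \ ,\qquad \omega=dx\wedge dy \ .
$$
The unit vector field $e$ in the direction of $\partial_x$ has connection
form $-y\,dx$. Choose a smooth nondecreasing function $\eta(y)$, equal to $0$
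near $-\eps$ and to $\ell$ near $\eps$, with $\eta'$ even. Define
$\tau_t\colon A\rightarrow A$ by $\tau_t(x,y)=(x+t\eta(y),y)$.

The standard model for $f^{-1}(C)$ is the union of $C\times(F\setminus A)$
and
$$
W=\{\,|z_1|\leq1,\ |z_2|\leq1,\ |z_1z_2|\leq\delta\,\} \ ,\qquad 0<\delta<1 \ .
$$
Identify $A$ with the fiber of $W$ over $\delta\exp(2\pi it)$, for
$0\leq t\leq1$, by putting $\arg z_1=2\pi(x+t\eta(y))/\ell$ and letting
$|z_1|$ decrease from $1$ to $\delta$ as $y$ increases. This preserves
orientations. It matches the product structure outside $W$, because $z_1$ is
independent of $t$ near $y=-\eps$, and $z_2$ is independent of $t$ near
$y=\eps$. Thus $f^{-1}(\partial C)$ is $[0,1]\times F$, with $(1,p)$ glued to
$(0,\tau_1(p))$. Here $\tau_1$ is extended by the identity, and $t$ runs
positively around $C$.

Put $\mu=(1+y^2)\eta'\geq0$ and $w(y)=\int_y^\eps r\eta'(r)\,dr$. Since
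$\eta'$ is even, $w$ vanishes near $\pm\eps$, and $0\leq w\leq\eps\ell$.
Over $\partial C$ we use the data induced by
$$
\phi_t=\exp(twJ)\begin{pmatrix}1&t\mu\\0&1\end{pmatrix} \ ,
$$
written in the frame $(e,Je)$ on $A$ and extended by the identity. The matrix
is that of $d\tau_t$, so $\rho_{\phi_t}=\tau_t^*\rho$ on $A$. In particular
the metrics match under the gluing. Since $\phi_te=\exp(twJ)e$, the
connection form of $e$ on $[0,1]\times A$ is
$$
\theta=-y\,dx+d(tw) \ .
$$
On each fiber this restricts to $\tau_t^*(-y\,dx)$. As $\tau_t$ preserves
$e$, that is the Levi-Civita form of $\tau_t^*\rho$, so $\phi_t$ is
admissible. Now~\eqref{eq:Q} gives
$$
Q(v)=w\,|\phi_tv|^2-\mu\,\langle v,Je\rangle^2\leq\eps\ell\,|\phi_tv|^2 \ .
$$
The boundary of $P$ traverses $\partial C$ in the opposite direction, so this
side of $P$ has $\int q\,dt\geq-\eps\ell$.

To find the contribution of $C$, use on $C\times(F\setminus A)$ the metric
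and connection pulled back from $F$, for which $\Omega^2=0$. On $\partial W$
the section $e$ is a positive multiple of $V$, so it extends to a unit
section of $L$ over $W$. The form $\theta\wedge d\theta$ vanishes on
$C\times\partial A$ and equals $w\,dt\wedge\omega$ on $[0,1]\times A$.
Therefore
$$
\int_{f^{-1}(C)}\Omega^2=\int_{\partial W}\theta\wedge d\theta
=\int_Aw\,\omega\geq0 \ .
$$

\smallskip
\emph{Conclusion.}
Let $\ell_1,\dots,\ell_{s+n}$ be the lengths of the geodesic vanishing
cycles; they do not depend on $\eps$. Adding up the faces and applying
Lemma~\ref{l:polygon} to $P$ yields
$$
4\pi^2\kappa\geq-8\pi(h-1)\Bigl(4g\cdot\frac{\pi}{2}+\eps\sum_j\ell_j\Bigr) \ .
$$
Letting $\eps\rightarrow0$, we get
\begin{equation}\label{eq:lower}
\kappa\geq-4(h-1)g \ .
\end{equation}

The group $\pi_1(X)$ is generated by $\pi_1(F)$ and lifts of generators of
$\pi_1(B)$, so $b_1(X)\leq2g+2h$. Choosing one component from each separating
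fiber gives $s$ disjoint surfaces of square $-1$, so $b_2^-(X)\geq s$. Hence
\begin{equation}\label{eq:upper}
\sigma(X)=\chi(X)-2+2b_1(X)-2b_2^-(X)\leq4hg+2+n-s \ .
\end{equation}

Since $g\geq1$, the base has a connected unramified covering of every degree
$d$. Pulling the fibration back multiplies $g-1$, $s$, $n$, $\kappa$ and
$\sigma$ by $d$. Apply~\eqref{eq:lower} and~\eqref{eq:upper} to the pullback,
divide by $d$ and let $d\rightarrow\infty$. The result is
$$
\kappa\geq-4(h-1)(g-1) \ ,\qquad \sigma(X)\leq4h(g-1)+n-s \ .
$$
By~\eqref{eq:kappa}, the first inequality is~\eqref{eq:K}, and the two
together give
$$
-4(h-1)(g-1)\leq12h(g-1)+5n-s \ .
$$
This is the first inequality in~\eqref{eq:main}. The second holds because
$16h-4\leq18h-6$.
\end{proof}

The construction of~\cite{EK} turns Theorem~\ref{t:main} into an estimate for
commutators, again with $4(4h-1)$ in place of $6(3h-1)$.

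\begin{thm}\label{t:perfect}
Let $t_a$ be the right-handed Dehn twist along an essential separating simple
closed curve $a$ on a closed surface of genus $h\geq2$. If $k>0$ and $t_a^k$
is a product of $N$ commutators in the mapping class group, then
$$
N\geq1+\frac{k}{4(4h-1)} \ .
$$
\end{thm}
\begin{proof}
The relation between $t_a^k$ and the $N$ commutators is the monodromy relation
of a relatively minimal Lefschetz fibration with $g=N$, $s=k$ and $n=0$.
For $N\geq1$ the claim is therefore~\eqref{eq:main}. This excludes $N=1$,
and hence also $N=0$, as one may insert a trivial commutator.
\end{proof}

\begin{rem}
Li~\cite{Li} derived~\eqref{eq:K} with $2$ in place of $4$ from Taubes's work,
extending a result of Kotschick~\cite{K} on surface bundles. For a surface
bundle, \eqref{eq:K} applies to both orientations and reads
$3|\sigma(X)|\leq\chi(X)$. That case is a main result of Hamenst\"adt's
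preprint~\cite{H}, where it is approached through abelian differentials and
bounded cohomology. In the presence of singular fibers, the constants
in~\eqref{eq:K} and~\eqref{eq:main} appear to be new.
\end{rem}

\begin{rem}
Several ingredients of the proof come from earlier work. Up to the rotation
$\exp(-tJ)$, the path~\eqref{eq:landslide} is the landslide of Bonsante,
Mondello and Schlenker~\cite{BMS}. The operator $\Hess u-u\rho$ is familiar
from the theory of Codazzi tensors, see~\cite{BS}. The integral of $u$ in
Lemma~\ref{l:polygon} is a Calabi-type invariant, and such invariants were
related to $\kappa$ by Kotschick and Morita~\cite{KM}. Smith~\cite{Sm}
exploited the one-sided motion of right-handed Dehn twists on the circle at
infinity. The count of negative curves and the passage to coverings are taken
from~\cite{EK}, and Betti number estimates like~\eqref{eq:upper} occur
in~\cite{Kor,BK}.
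\end{rem}

\section{Bounded cohomology and commutator lengths}

Finally, we recall how the group-theoretic conclusions of~\cite{EK} follow.
For an element $x$ of the commutator subgroup of a group $G$, let $c(x)$ be
the least number of commutators with product $x$, and let
$\|x\|=\lim_{k\rightarrow\infty}c(x^k)/k$ be its stable commutator length.
Bavard~\cite{B} proved that the comparison map
$H^2_b(G;\R)\rightarrow H^2(G;\R)$ has a nontrivial kernel exactly when
$\|x\|>0$ for some $x\in[G,G]$.

\begin{cor}
Let $\Gamma_h$ be the mapping class group of a closed oriented surface of
genus $h\geq2$. Commutator length is unbounded on $[\Gamma_h,\Gamma_h]$, so
that $\Gamma_h$ is not uniformly perfect, and the comparison map
$H^2_b(\Gamma_h;\R)\rightarrow H^2(\Gamma_h;\R)$ has a nontrivial kernel.
\end{cor}
\begin{proof}
The abelianization of $\Gamma_h$ has order $10$ for $h=2$ and is trivial for
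$h\geq3$. With $a$ as in Theorem~\ref{t:perfect}, the element $t_a^{10}$
therefore lies in the commutator subgroup, and that theorem gives
$$
\|t_a^{10}\|\geq\frac{10}{4(4h-1)}>0 \ .
$$
The first assertion follows at once, and the second follows from Bavard's
theorem.
\end{proof}

The deductions in~\cite{EK} for surfaces with boundary or marked points, for
hyperelliptic mapping class groups and for Torelli groups use only the lower
bound on the stable commutator length of a separating twist. They too are
thus independent of gauge theory.

\end{document}
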